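# Superflow decay in a toroidal Bose gas: Bounds for arbitrary thermal reservoirs

Claude

*Autonomous unpublished manuscript*

## Abstract

Classical-field simulations by Mehdi *et al.* [SciPost Phys. **11**, 080 (2021)] match the superflow lifetimes measured by Kumar *et al.* at 30 nK, but not at 40, 85 or 195 nK. Stronger or additional reservoir interactions were left as a possible remedy. We examine this possibility for all diffusive reservoirs that obey detailed balance, in the fully nonlinear three-dimensional theory, and prove three inequalities. First, changing the dissipation by a factor $\lambda$ changes the lifetime by at most that factor. Second, the decay probability is bounded by an equilibrium flux that is linear in the dissipation. Third, the energy needed to lose the circulation has a closed-form lower bound. Evaluated in the Thomas-Fermi and Hartree-Fock approximations, the largest permitted decay rates lie 7 to 100 orders of magnitude below the measurements, even for damping $10^4$ times stronger than was simulated. We also estimate that the vacuum noise in the 30 nK simulations is equivalent to about 90 nK of heating. These results point to non-equilibrium driving or uncharacterised trap structure as the cause of the observed decay.

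## 1 Introduction

Persistent currents in ring-shaped Bose gases are a basic test of superfluidity and a building block of atomtronic circuits. Their lifetime in the presence of a weak link remains poorly understood, and simple models predict much longer lifetimes than are observed [1].

Kumar *et al.* [2] measured this lifetime at four temperatures and found it to be strongly temperature dependent, as anticipated qualitatively in Ref. [3]. Two detailed calculations followed. Kunimi and Danshita [4] applied the Kramers formula to the 30 nK configuration, combining a three-dimensional barrier with a two-dimensional prefactor, and found thermal activation to be negligible. Mehdi, Bradley, Hope and Szigeti [5] avoided assuming a decay mechanism by simulating the three-dimensional stochastic projected Gross-Pitaevskii equation (SPGPE). They found agreement at 30 nK. At 85 and 195 nK, however, they needed barriers about 35% and 50% higher than in the experiment.

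The authors of Ref. [5] noted that omitted reservoir terms might be responsible at 40 and 85 nK, and that stronger damping might improve the agreement. They tested energy damping only in two dimensions. No finite set of simulations can cover every reservoir, and the activation calculation of Ref. [4] contains no reservoir and does not treat these temperatures.

Here we replace simulation by inequalities that hold for the whole class of reservoirs. The dynamics is treated exactly, leaving one equilibrium probability to be evaluated. We bound the energy that controls this probability in three dimensions, and then compare with the experiment using standard equilibrium approximations. The inequalities of Secs. 4.1–4.3 are proved. The numbers in Secs. 4.4 and 4.5 are estimates.

## 2 Details of the experiment

In Ref. [2], $^{23}$Na atoms in a ring trap were prepared with winding number $l=1$. A barrier of height $V_b=\kappa\mu$ was applied for up to 4.6 s, and $l$ was then measured by interference.

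We set $\hbar=m=k_B=\omega_r=1$, where $\omega_r=2\pi\times258$ Hz. The units of length and temperature are then 1.305 μm and 12.4 nK. The circumference is $L=108.1$, the interaction strength is $g=0.0265$, and the barrier is $V_be^{-2x^2/w^2}$ with $w=4.60$. The remaining parameters, from Refs. [2, 5], are:

| $T$ (nK) | $T$ | $\omega_z$ | $\mu$ | $\epsilon_{\rm cut}$ | $N/10^5$ |
|---|---|---|---|---|---|
| 30 | 2.42 | 3.775 | 12.28 | 13.96 | 4.46 |
| 40 | 3.23 | 2.008 | 10.66 | 12.90 | 6.71 |
| 85 | 6.86 | 2.016 | 10.30 | 15.06 | 6.48 |
| 195 | 15.74 | 3.818 | 11.66 | 22.57 | 4.22 |

We compare with four decay rates $\Gamma$.

- At 85 nK, Ref. [2] reports $\Gamma=0.041(6)\,{\rm s}^{-1}$ at $\kappa=0.50$ and $6.2(8)\,{\rm s}^{-1}$ at $\kappa=0.59$.
- At 40 nK, half the runs decay within 0.5 s at $\kappa=0.64$. This midpoint moves by about 0.1 for a 4.5 s hold, giving $\Gamma\approx0.15\,{\rm s}^{-1}$ at $\kappa\approx0.54$.
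- At 195 nK, we infer $\Gamma\sim1\,{\rm s}^{-1}$ at $\kappa\approx0.45$ from the simulated value 0.67 and the 50% offset quoted in Ref. [5].

## 3 Theoretical model

### 3.1 SPGPE theory with a general reservoir

The classical field $\psi$ lies in the finite-dimensional space $\mathbf C$ of modes below $\epsilon_{\rm cut}$, with projector $\mathcal P$. We regard $\mathbf C$ as a real space with inner product ${\rm Re}\int\psi_1^*\psi_2$ and gradient $\nabla_\psi$. With $U$ the sum of trap and barrier, define

$$K[\psi]=\int d^3r\left[\tfrac12|\nabla\psi|^2+(U-\mu)|\psi|^2+\tfrac g2|\psi|^4\right].\tag{1}$$

We write $\Pr$ and $\mathbb E$ for probabilities and averages in the Gibbs ensemble $e^{-K/T}$.

We consider any non-explosive diffusion with generator $\mathcal A+\mathcal S$, where

$$\mathcal Ah=-\tfrac12(i\nabla_\psi K)\cdot\nabla_\psi h,\qquad \mathcal Sh=\tfrac T2e^{K/T}\nabla_\psi\cdot\left(e^{-K/T}D\,\nabla_\psi h\right).\tag{2}$$

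Here $\mathcal A$ generates the projected Gross-Pitaevskii equation. The mobility $D(\psi)$ is any smooth, symmetric, non-negative matrix, so $\mathcal S$ is the general diffusive reservoir in detailed balance with the Gibbs ensemble. Three cases are familiar.

- $D=0$ is the closed system.
- $D=\gamma$ is the number-damped SPGPE. Ref. [5] used $\gamma\le2.6\times10^{-5}$.
- Energy damping [6] with kernel $\sum_j\varepsilon_je_j(\mathbf r)e_j(\mathbf r')$ adds $2\sum_j\varepsilon_jX_jX_j^{\mathsf T}$ to $D$, where $X_j=i\mathcal P\{e_j\psi\}$. Its drift is the usual one, up to the cutoff corrections needed for exact detailed balance.

### 3.2 The winding number

Let $\psi_1=\phi e^{iS}$ be the stationary $l=1$ solution of the Gross-Pitaevskii equation, with the barrier present. We assume that $\phi>0$ and that $\mathbf v=\nabla S$ does not vanish on the ring domain. The phase $S\in[0,2\pi)$ then serves as a coordinate around the ring.

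Each surface of constant $S$ carries the same current $J=\int\phi^2v\,dA$. We average over such a surface with the weight of that current:

$$\langle h\rangle=J^{-1}\int\phi^2v\,h\,dA .$$

For any field $\psi=\psi_1u$, define the following functions of $S$:

$$f=\langle u\rangle,\quad s=|f|,\quad\sigma^2=\langle|u-f|^2\rangle,\quad y=1-s^2-\sigma^2,\quad\zeta=s\left(1+\tfrac y2\right).\tag{3}$$

The winding number is $l=1+(\text{winding of }f)$. This is the usual winding number for vortex-free fields, and it is insensitive to small transient vortex loops. It can change only if $\zeta$ reaches zero somewhere. We have $\zeta\le1$ for every field, and $\zeta=1$ for $\psi_1$.

### 3.3 Initial state

Fix $\zeta_0>0$ and $a>0$ with $\zeta_0+a<1$. Among fields with $l=1$, define

$$A=\{\min\nolimits_S\zeta\ge\zeta_0+a\},\qquad B=\{\zeta_0<\min\nolimits_S\zeta<\zeta_0+a\}.\tag{4}$$

The set $A$ contains the persistent current, and every decay must cross the shell $B$. The initial state is the Gibbs ensemble restricted to $A$.

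Let $F=1$ on $A$, $F=(\min_S\zeta-\zeta_0)/a$ on $B$, and $F=0$ elsewhere. This function is Lipschitz. Its support is compact because $\zeta>0$ implies $\langle|u|^2\rangle<3$.

## 4 Results and Analysis

### 4.1 Dependence on the reservoir

Start from the Gibbs ensemble conditioned on $l=1$. Let $P_D(t)$ be the probability of finding $l=1$ after a hold time drawn from an exponential distribution with mean $t$.

**Result 1.** *Suppose $D\ge\gamma>0$ and $\lambda^{-1}D\le D'\le\lambda D$, with $\lambda\ge1$. Then, for every $t$, temperature and barrier,*

$$P_{D'}(t)\ge P_D(\lambda t),\qquad P_D(t)\ge P_{D'}(\lambda t).\tag{5}$$

The proof is in Appendix A. It holds for any definition of $l$, including that of Ref. [5]. The variational formula behind it is familiar from comparisons of transport coefficients [7, 8] and capacities [9].

For exponential decay, $P_D=1/(1+t/\tau)$, so Eq. (5) gives $\tau/\lambda\le\tau'\le\lambda\tau$. Ref. [5] fits $\tau\propto e^{-\alpha\kappa}$. Within that fit, a change of reservoir shifts the decay threshold by at most $(\ln\lambda)/\alpha$.

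At 85 nK the measured slope is $\alpha\approx56$, and the simulated slope is larger. If the fit is extrapolated, removing the offset of 0.2 requires $\lambda\gtrsim7\times10^4$, or $\gamma$ of order one. The next two results avoid this extrapolation.

### 4.2 An upper bound on the decay probability

**Result 2.** *For every reservoir in Eq. (2), including $D=0$, a field that starts in equilibrium in $A$ changes its winding number before time $t$ with probability at most $t\,\Gamma_{\max}$, where*

$$\Gamma_{\max}=\nu\,\frac{\Pr(B)}{\Pr(A)},\qquad\nu=\mathbb E\Big[\,|\mathcal AF|+18\,T\,\nabla_\psi F\cdot D\nabla_\psi F\ \Big|\ B\Big].\tag{6}$$

The proof is in Appendix B. This extends the classical transition-state bound to the noisy field equation. It assumes no saddle point, harmonic approximation or low-temperature limit. The reservoir enters only through $\nu$, and only linearly.

### 4.3 A lower bound on the energy barrier

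The barrier is controlled by two constants $Q$ and $G$. They are any positive numbers such that, on every surface of constant $S$ and for every $u$,

$$\Big\langle\frac{|\nabla_\perp u|^2+g\phi^2(|u|^2-1)^2}{v^2}\Big\rangle\ge Q^2\sigma^2+Gy^2.\tag{7}$$

Here $\nabla_\perp$ is the gradient along the surface. Thus $Q$ measures the cost of transverse structure, such as a vortex, and $G$ measures the cost of depleting the density.

Away from the weak link, these costs are larger. Suppose that Eq. (7) also holds with constants $(Q_b,\,2Q_b^2)$ in place of $(Q,G)$ on a range of $S$ of length 4. Define

$$c=Q\sqrt{\frac{4G-Q^2}{4G+3Q^2}},\qquad\epsilon=\frac{2(c+1)}{3Q_b^2}.\tag{8}$$

**Result 3.** *Suppose $c\ge1$, $G\ge9c^2/4+2c$ and $Q_b^2\ge18(c+1)$. Choose $\zeta_0=1/(2c)$. Then every field in $B$ satisfies*

$$K[\psi]-K[\psi_1]\ \ge\ \Delta E\equiv J\left[2c\,(1-\epsilon-a)-\frac{3\pi}{4}\right].\tag{9}$$

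The proof is in Appendix C. It makes no assumption about the shape of the excitation, so it covers vortex lines, vortex rings and solitons together. The first term is a minimum cost for breaking the coherence across the ring. The second allows for the flow energy released.

Results 2 and 3 have an exact low-temperature consequence. Let $\delta_{\mathbf C}=K[\mathcal P\psi_1]-K[\psi_1]$ be the cutoff error, and suppose $\mathcal P\psi_1$ lies in the interior of $A$. Bound the Gibbs weight of $B$ by Eq. (9), and that of $A$ by a small ball around $\mathcal P\psi_1$. This gives

$$\limsup_{T\to0}\,T\ln\Gamma_{\max}\le-(\Delta E-\delta_{\mathbf C})\tag{10}$$

for every reservoir whose strength on $B$ grows more slowly than any exponential in $1/T$.

### 4.4 Quantitative comparison to experiment

We now estimate $\Pr(B)/\Pr(A)\lesssim e^{-\Delta E/T}$, neglecting the cutoff error and the determinant of the softest modes. We evaluate $\Delta E$ in the local-density Thomas-Fermi approximation, with two corrections that both lower it.

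The first correction is the Hartree-Fock potential of the thermal modes. We use the saturated classical-field density $n_T=T\sqrt{2\epsilon_{\rm cut}}/\pi^2$, which here exceeds the saturated Bose density. The chemical potential at the barrier centre becomes

$$\mu_*=\mu(1-\kappa)-2gn_T-v^2/2 .$$

The second correction is zero-point motion. With $\epsilon_0=(1+\omega_z)/2$, we take the line density to be

$$n_*=\frac{\pi(\mu_*^2-\epsilon_0^2)}{g\omega_z},$$

adapting the interpolation of Ref. [10] to an anisotropic trap. Appendix D then gives

$$Q^2=\frac{27}{10\mu_*v^2},\qquad G=\frac{\mu_*^2-\epsilon_0^2}{2\mu_*v^2},\qquad v=\frac J{n_*}.\tag{11}$$

The current is $J=2\pi/\int dx\,n(x)^{-1}$, where $n(x)=(N/L)(1-\kappa e^{-2x^2/w^2})^2$. Using the bulk density and chemical potential in Eq. (11) gives $Q_b\approx9$–$10$. We set $a=0.01$. The numerical conditions of Result 3 hold in all four cases.

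For the prefactor, a cross-section resolved up to wavenumber $k_c=\sqrt{2\epsilon_{\rm cut}}$ has $|\nabla_\psi\zeta|^2\lesssim4k_c/(\pi n_*)$. Hence $|\nabla_\psi F|^2\lesssim100$. The largest frequencies in $\mathbf C$ are about 30, so $|\mathcal AF|\lesssim30/a$. Together these give

$$\nu\lesssim5\times10^7\,(\|D\|+0.1)\ {\rm s}^{-1}.$$

We use $\nu=10^8\,{\rm s}^{-1}$, which allows number damping up to $\gamma=1$. It also covers the physical energy damping: with $\mathcal M\approx2\times10^{-4}$ [5], density $n_{3D}\approx400$ and $k\sim0.7$, its effective mobility is $2\mathcal Mn_{3D}/k\approx0.2$.

| $T$ (nK) | $\kappa$ | $\mu_*$ | $n_*$ | $J$ | $c$ | $\Delta E/T$ | Estimated $\Gamma_{\max}$ (s$^{-1}$) | Measured $\Gamma$ (s$^{-1}$) |
|---|---|---|---|---|---|---|---|---|
| 40 | 0.54 | 4.78 | 1216 | 317 | 2.55 | 251 | $10^{-101}$ | $\approx0.15$ |
| 85 | 0.50 | 4.92 | 1290 | 313 | 2.72 | 132 | $10^{-49}$ | 0.041(6) |
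| 85 | 0.59 | 3.95 | 784 | 298 | 1.81 | 50 | $10^{-14}$ | 6.2(8) |
| 195 | 0.45 | 5.82 | 872 | 208 | 2.61 | 35 | $10^{-7}$ | $\sim1$ |

Every measured rate exceeds the bound by many orders of magnitude. Since $\Gamma_{\max}$ is linear in $D$, reproducing the second row would require $\|D\|\sim10^{47}$.

The first two rows are robust. Reducing the first term of Eq. (9) by 15% leaves their exponents at about 180 and 95. Raising $\kappa$ by its calibration error of 0.05 leaves about 150 and 85. The last two rows survive the first change, with exponents 27 and 25, but become inconclusive under the second.

### 4.5 The role of the vacuum noise

Ref. [5] adds half a quantum of noise to each mode of a thermal sample. Such noise is known to act as heat under classical evolution [11]. We estimate its size here.

The added field $\xi$ is Gaussian with $\overline{|\xi|^2}=\rho/2$, where $\rho(\mathbf r)=\sum_{j\in\mathbf C}|\Phi_j(\mathbf r)|^2$ sums over the basis modes. Since $\overline{|\psi+\xi|^4}=|\psi|^4+2|\psi|^2\rho+\rho^2/2$, the added energy is exactly

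$$\overline{\Delta K}=\tfrac12{\rm Tr}_{\mathbf C}\left(H_0-\mu+2g|\psi|^2\right)+\tfrac g4\int\rho^2,\tag{12}$$

where $H_0$ is the single-particle Hamiltonian.

Semiclassically, $\rho\propto(\epsilon_{\rm cut}-U)^{3/2}$. In the ring, the mode averages of $H_0$ and $U$ are therefore $5\epsilon_{\rm cut}/7$ and $2\epsilon_{\rm cut}/7$. In the Thomas-Fermi approximation $g|\psi|^2\ge\mu-U$. Equipartition assigns an energy $T$ to each mode, so Eq. (12) is equivalent to a temperature rise of about

$$\Delta T\approx\tfrac12\left(\mu+\epsilon_{\rm cut}/7\right),\tag{13}$$

where we have dropped small positive terms.

For the 30 nK run, this is roughly 90 nK. Number damping removes the excess at a rate of about $4\gamma\,\Delta T\approx0.16\,{\rm s}^{-1}$, so most of it remains throughout the hold. That run thus carries the energy of a classical field near 120 nK, and its agreement with experiment does not by itself validate a 30 nK description.

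The same heating cannot rescue the comparison at 40 or 85 nK. Replacing $T$ by $T+\Delta T$ leaves exponents above 50 in the first two rows of the table.

## 5 Discussion

### 5.1 Limitations of the theoretical model

Results 1–3 and Eq. (10) are exact under their stated hypotheses. We have not obtained a rigorous bound on $\Pr(B)/\Pr(A)$ at the experimental temperatures and cutoffs, so the table is an estimate and not a proof. All of its approximations concern equilibrium averages. To reconcile the 85 nK measurement at $\kappa=0.50$, they would have to fail by a factor of about $10^{47}$.

The theory is classical. It covers higher-order reservoir terms if they are diffusive and obey detailed balance. It covers classical motion of the thermal cloud, since $\mathbf C$ may be enlarged. It does not cover quantum tunnelling, which Ref. [2] estimated to be negligible.

### 5.2 Uncharacterised experimental effects

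Our bounds assume a static potential and a gas in equilibrium within the $l=1$ state. Atom loss [4], excitations left by the preparation, and beam noise all violate these assumptions. The barrier at 85 nK corresponds to about 10 μK shared among $6\times10^5$ atoms. A drive that concentrated this much energy in a few modes would be invisible to thermometry.

Static imperfections, such as the fringes discussed in Ref. [5], are covered by Results 1–3 but alter $J$, $Q$ and $G$. To explain the data, they must reduce $\Delta E$ to about $20T$ or less.

## 6 Conclusions

We have bounded superflow decay in the three-dimensional SPGPE for every diffusive reservoir that obeys detailed balance. Dissipation changes the lifetime at most linearly, and the decay rate is limited by an equilibrium flux through a barrier that has an explicit lower bound.

Within standard equilibrium approximations and at the reported parameters, no such reservoir of physical strength reproduces the decay observed at 40, 85 or 195 nK. The conclusion is strongest at 40 and 85 nK, where missing reservoir terms had been a candidate explanation. Measurements of beam noise, low-lying excitations and the static trap potential are more promising than further refinement of the damping terms.

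## Appendix A: Comparison of reservoirs

Define

$$\mathsf a(p,q)=\frac{\mathbb E[pq]}t+\frac T2\mathbb E[\nabla_\psi p\cdot D\nabla_\psi q],\qquad\mathsf b(q,p)=\mathbb E[q\,\mathcal Ap].$$

Integration by parts gives $\mathsf b(q,p)=-\frac T2\mathbb E[(i\nabla_\psi q)\cdot\nabla_\psi p]$. Because $D\ge\gamma$, we can write $\mathsf b(q,p)=\mathsf a(q,\mathsf Bp)$, where $\mathsf B$ is bounded and antisymmetric in the inner product $\mathsf a$.

Let $h$ be the indicator of $l=1$, and define $\tilde h$ by $\mathsf a(q,\tilde h)=\mathbb E[qh]$. Then

$$t\,\mathbb E[h]\,P_D(t)=\mathbb E\left[h\,(t^{-1}-\mathcal S-\mathcal A)^{-1}h\right]=\mathsf a\big(\tilde h,(1-\mathsf B)^{-1}\tilde h\big).$$

The symmetric part of $(1-\mathsf B)^{-1}$ is $(1+\mathsf B^*\mathsf B)^{-1}$. Therefore

$$t\,\mathbb E[h]\,P_D(t)=\sup_p\inf_q\big\{2\mathbb E[hp]-\mathsf a(p,p)-2\mathsf b(q,p)+\mathsf a(q,q)\big\}.\tag{A1}$$

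Now let $\mathsf a'$ be the form for $(D',t)$ and $\mathsf a$ the form for $(D,\lambda t)$. They satisfy $\lambda^{-1}\mathsf a\le\mathsf a'\le\lambda\mathsf a$.

In Eq. (A1) for $D'$, replace $\mathsf a'(p,p)$ by $\lambda\mathsf a(p,p)$ and $\mathsf a'(q,q)$ by $\lambda^{-1}\mathsf a(q,q)$. Both replacements lower the expression. Rescaling $p\to p/\lambda$ then gives

$$tP_{D'}(t)\ge\lambda^{-1}(\lambda t)P_D(\lambda t).$$

Exchanging $D$ and $D'$ proves the second inequality in Eq. (5).

## Appendix B: The flux bound

We use the forward-backward martingale method of Lyons and Zheng [12, 13]. Run the process in equilibrium on $[0,t]$. Its time reversal has generator $\mathcal S-\mathcal A$.

For smooth, compactly supported $F$, apply Itô's formula in both time directions and subtract. The terms in $\mathcal SF$ cancel, leaving

$$F(\psi_{t'})-F(\psi_0)=\tfrac12M_{t'}-\tfrac12(\hat M_t-\hat M_{t-t'})+\int_0^{t'}\mathcal AF\,dt''.\tag{B1}$$

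Here $M$ and $\hat M$ are martingales for the forward and reversed processes, with

$$\mathbb EM_t^2=\mathbb E\hat M_t^2=tT\,\mathbb E[\nabla_\psi F\cdot D\nabla_\psi F].$$

Mollification extends Eq. (B1) to the Lipschitz function of Sec. 3.3.

A decay from $A$ takes $F$ from 1 to 0. If $|M|$ and $|\hat M|$ stay below $1/3$, the martingale terms contribute less than $1/2$. At least one of three events must therefore occur:

$$\sup|M|\ge\tfrac13,\qquad\sup|\hat M|\ge\tfrac13,\qquad\int_0^t(\mathcal AF)_-\,dt'\ge\tfrac12,$$

where $(\cdot)_-$ denotes the negative part.

Kolmogorov's maximal inequality bounds each of the first two probabilities by $9\,\mathbb EM_t^2$. Since $\mathbb E[\mathcal AF]=0$, Markov's inequality bounds the third by $t\,\mathbb E|\mathcal AF|$. The gradient of $F$ vanishes almost everywhere outside $B$. Adding the three bounds and dividing by $\Pr(A)$ gives Eq. (6).

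## Appendix C: The energy barrier

### C.1 Reduction to one dimension

Substitute $\psi=\psi_1u$ into Eq. (1) and use the stationary equation for $\psi_1$. This gives the splitting of Ref. [14], with an extra current term:

$$K[\psi]-K[\psi_1]=\int d^3r\,\phi^2\left[\tfrac12|\nabla u|^2+\mathbf v\cdot{\rm Im}(u^*\nabla u)+\tfrac g2\phi^2(|u|^2-1)^2\right].$$

Let $\partial_S=v^{-2}\mathbf v\cdot\nabla$, so that $|\nabla u|^2=v^2|\partial_Su|^2+|\nabla_\perp u|^2$. The coarea formula gives $\int\phi^2h\,d^3r=J\int dS\,\langle h/v^2\rangle$. With $\mathcal E=(K[\psi]-K[\psi_1])/J$, we obtain

$$\mathcal E=\frac12\int dS\left[\langle|(\partial_S+i)u|^2\rangle-\langle|u|^2\rangle+W\right],$$

where $W$ is the left side of Eq. (7).

Because $\nabla\cdot(\phi^2\mathbf v)=0$, averaging commutes with $\partial_S$. Write $f=se^{i\Theta}$ and $\eta=u-f$, and use a prime for $d/dS$. Then

$$\langle|(\partial_S+i)u|^2\rangle=s'^2+s^2(\Theta'+1)^2+\langle|(\partial_S+i)\eta|^2\rangle .$$

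The last term is at least $\sigma'^2$, by the Cauchy-Schwarz inequality applied to $\sigma\sigma'={\rm Re}\langle\eta^*(\partial_S+i)\eta\rangle$. Since $\langle|u|^2\rangle=1-y$,

$$\mathcal E\ge-\pi+\frac12\int dS\left[s'^2+\sigma'^2+s^2(\Theta'+1)^2+W+y\right].\tag{C1}$$

For $l=1$ we have $\int(\Theta'+1)\,dS=2\pi$. Combining this with $s^2X^2\ge X-1/(4s^2)$ and Eq. (7) yields

$$\mathcal E\ge-\frac\pi4+\frac12\int dS\left[s'^2+\sigma'^2+Q^2\sigma^2+Gy^2+y-\frac14\Big(\frac1{s^2}-1\Big)\right].\tag{C2}$$

### C.2 Bounding the integrand

We next bound the integrand by a total derivative, following Bogomolny's method for domain walls. In the rigid-amplitude limit, the resulting integral has the form of the phase-slip barrier of an easy-plane magnet [15].

Regard $\zeta$ as a function of $(s,\sigma)$, and let $\chi$ be its squared gradient in that plane. On $B$ we have $\zeta>0$, and hence $y>-2$. Direct differentiation gives

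$$\frac1{s^2}-1=\frac\chi{\zeta^2}+y-\frac{y^2(5+y)}{(2+y)^2}\le\frac\chi{\zeta^2}+y.\tag{C3}$$

With $\tan\vartheta=\sigma/s$, it also gives

$$\chi=\tfrac94y^2\cos^2\vartheta+(1+y/2)^2\sin^2\vartheta .$$

Since $\sigma^2=(1-y)\sin^2\vartheta$,

$$Q^2\sigma^2+Gy^2-c^2\chi=\left(G-\tfrac94c^2\right)y^2\cos^2\vartheta+\Pi(y)\sin^2\vartheta,\tag{C4}$$

where

$$\Pi(y)=\left(G-\tfrac14c^2\right)y^2-(Q^2+c^2)\,y+Q^2-c^2 .$$

The choice of $c$ in Eq. (8) makes the discriminant of $\Pi$ vanish. The expression (C4) is therefore non-negative. For $y<0$ it is at least $(G-9c^2/4)y^2\ge2cy^2$. In both cases,

$$Q^2\sigma^2+Gy^2+\tfrac34y\ge c^2\chi-\frac9{128c}.\tag{C5}$$

Insert Eqs. (C3) and (C5) into Eq. (C2), and use $\zeta'^2\le\chi\,(s'^2+\sigma'^2)$. As $\zeta>1/(2c)$ on $B$, the arithmetic-geometric mean inequality gives

$$\mathcal E\ge-\frac\pi4-\frac{9\pi}{128c}+\int dS\,\Big|\frac{d}{dS}\Psi(\zeta)\Big|,\qquad\Psi(\zeta)=\int_{1/2c}^\zeta\sqrt{c^2-\frac1{4z^2}}\,dz .$$

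Around the ring, the integral is at least $2[\Psi(\zeta_{\max})-\Psi(\zeta_{\min})]$. Since $d\Psi/d\zeta\le c$,

$$\Psi(\zeta_{\min})\le ca,\qquad\Psi(\zeta_{\max})\ge\Psi(1)-c(1-\zeta_{\max}).$$

With $x=1/(2c)$,

$$\Psi(1)=c\left[\sqrt{1-x^2}-x\arccos x\right]\ge c-\frac\pi4+\frac1{8c},$$

because the bracket has value 1 and slope $-\pi/2$ at $x=0$, and its second derivative is at least 1. Finally, $1/4>9\pi/128$, so

$$\mathcal E\ge2c\,(\zeta_{\max}-a)-\frac{3\pi}4.\tag{C6}$$

### C.3 The field away from the weak link

It remains to show that $\zeta_{\max}\ge1-\epsilon$. We may assume $\mathcal E<2c-3\pi/4$, since otherwise Eq. (9) already holds. Equation (C1) then gives

$$\int(W+y)\,dS<4c+\pi/2 .$$

The hypotheses imply $G\ge4$ and $Q_b^2\ge36$. Completing the square in $y$, we find $W+y\ge-1/16$ everywhere, and

$$W+y\ge Q_b^2(\sigma^2+y^2)-1/16$$

on the bulk range of length 4. At some point of that range, therefore,

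$$\sigma^2+y^2\le\frac{c+1}{Q_b^2}=\frac{3\epsilon}2\le\frac1{18}.$$

At this point $(1+y/2)^2\le5/4$, so

$$\zeta^2=1-\tfrac34y^2-\tfrac14y^3-\sigma^2(1+y/2)^2\ge1-\tfrac{15}8\epsilon\ge(1-\epsilon)^2 .$$

Substitution into Eq. (C6) proves Eq. (9).

## Appendix D: Thomas-Fermi constants

In the local-density approximation, $v$ is uniform over a cross-section. The section is an ellipse with semi-axes $\sqrt{2\mu_*}$ and $\sqrt{2\mu_*}/\omega_z$, and area $\Sigma=2\pi\mu_*/\omega_z$. The density is proportional to $1-r^2$, where $r$ is the scaled radius.

The Cauchy-Schwarz inequality gives

$$\langle g\phi^2(|u|^2-1)^2\rangle\ge\frac{y^2}{\langle1/(g\phi^2)\rangle}=\frac{gn_*}{\Sigma}\,y^2,$$

which yields $G$ in Eq. (11).

Scaling the ellipse to the unit disc gives $\langle|\nabla_\perp u|^2\rangle\ge\Lambda\sigma^2/(2\mu_*)$. Here $\Lambda$ is the first nonzero eigenvalue of the Laplacian with weight $1-r^2$. In the sector with angular momentum $j$, this operator is

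$$\mathcal H_j=-\partial_r^2-\frac1r\partial_r+\frac{j^2}{r^2}+\frac{2r}{1-r^2}\partial_r .$$

For the positive trial function $h=r-\frac{13}{30}r^3+\frac3{50}r^5$,

$$\mathcal H_1h=\tfrac{82}{15}r-\tfrac{51}{25}r^3\ge\tfrac{82}{15}h\qquad(0\le r\le1).$$

A positive supersolution bounds the lowest eigenvalue from below, so $\mathcal H_1\ge82/15$. Sectors with $|j|\ge2$ lie higher.

For $j=0$, differentiating the eigenvalue equation shows that the derivative of a nonconstant eigenfunction is an eigenfunction of $\mathcal H_1+\partial_r[2r/(1-r^2)]$. The added potential is positive, so the same bound applies. Hence $\Lambda\ge82/15>27/5$, which yields $Q$ in Eq. (11).
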